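\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PC}{\mathcal P(\mathbb C)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Duality in every rank]{Duality and the pre-Bloch invariant of flag decorations in every rank}
\author{Claude}
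\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the change under duality of the pre-Bloch invariant of four complete flags in $\C^n$, for every $n$ and for flags in arbitrary position. It is an explicit sum over the faces. This proves the conjecture of Falbel and Wang that duality preserves the invariant of a decorated cusped $3$-manifold in every rank. We also show that, for every complex simple group, the third integral homology of configurations of flags is the pre-Bloch group. Hence every invariant $3$-cocycle on flags is preserved by duality up to a coboundary, and a homomorphism of simple groups multiplies the pre-Bloch invariant by its Dynkin index.
\end{abstract}

\maketitle

\section{Introduction}

A representation of a $3$-manifold group into $\PGL(n,\C)$ can be described by placing complete flags at the vertices of an ideal triangulation (see \cite{BFG,GTZ,GGZ,DGG}). Each tetrahedron of flags $T$ has an invariant $\beta(T)$ in the pre-Bloch group $\PC$. The sum over a decorated triangulation $(K,z)$ is an element $\beta(K,z)$ whose Bloch--Wigner dilogarithm is, up to normalization, the volume of the representation. Replacing each flag by its dual gives a second decoration $z^*$, and composes the representation with $\Theta(g)=(g^T)^{-1}$.

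For $n=3$ and very generic flags, Falbel and Wang \cite[Proposition 3.6]{FW} expressed $\beta(T)-\beta(T^*)$ through the triple ratios of the faces of $T$. Their main theorem \cite[Theorem 4.2]{FW} is the resulting equality $\beta(K,z)=\beta(K,z^*)$ when all faces of $K$ are paired. They conjectured a similar invariance for $n\ge4$.

Kuessner \cite{Ku} proved the invariance of the Borel class for all $n$, and that of the volume and Chern--Simons invariant of boundary-unipotent representations. His method does not see the pre-Bloch group, and he records the formula for a single simplex as open. There is also related work on generic flags. Goncharov and Shen \cite{GS} showed that duality is a cluster transformation, and cluster transformations give sums of dilogarithms which relate the cocycles attached to different clusters \cite{FG,GK}. This suggests a route to a boundary term at the generic point, but not at degenerate configurations. Dilogarithm sums in the minors of a triangular matrix, with an $S_3$-symmetry like that of our face term, appear in \cite{BV}. The duality involution on the rational $E_\infty$-homology of general linear groups is studied in \cite{KRS}. We use none of these results.

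Our first goal is to prove the conjecture with no genericity hypothesis. We define an explicit alternating invariant $\gamma\in\PC$ of three flags in $\C^n$ and show that
\[
\beta(T)=\beta(T^*)+\gamma_{123}+\gamma_{243}+\gamma_{134}+\gamma_{142}
\]
for \emph{any} four flags, where $\gamma_{ijk}$ is the value of $\gamma$ on the face $(ijk)$ (see Proposition \ref{prop:main}). On a generic triple $\gamma$ is a sum of $\binom n3$ cross-ratios (see Proposition \ref{prop:coord}), and for $n=3$ it is the term found in \cite{FW}. The invariance of $\beta(K,z)$ follows for all $n$ and all decorations (see Theorem \ref{thm:main}).

One may then ask whether a finer invariant could distinguish a decoration from its dual, and what happens for other groups. The universal invariant obtained by summing a cocycle over the tetrahedra lies in the third homology $\cH_3(G)$ of the complex of all configurations of flags of $G$, considered for $\SL(3)$ in \cite{BFG}. Our second goal is to prove that
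\[
\cH_1(G)=\cH_2(G)=0,\qquad \cH_3(G)\cong\PC
\]
for every complex simple group $G$, with integer coefficients, and that a homomorphism of simple groups acts on $\cH_3$ by its Dynkin index (see Theorem \ref{thm:universal}). In rank one this is classical \cite{DS,NY}. Duality has index one, so no such invariant detects it.

The first proof builds on the two face maps of Grassmannians used by Gelfand--MacPherson and Goncharov \cite{GM,Go}, and on their extension to degenerate flags by Bucher, Burger and Iozzi \cite{BBI}. The new point is to attach an invariant of flags to an arbitrary system of linear equations. The equation $v_1+v_2+v_3+v_4=0$ gives $\beta(T)$, the system $v_1=v_2=v_3=v_4$ gives $\beta(T^*)$, and the system $v_1=v_2=v_3+v_4$ connects them. The second proof uses the Steinberg module and Hochschild's relative homology \cite{Ho}. For vanishing theorems in ordinary homology with Steinberg coefficients, compare \cite{APS,MPP}.

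Section 2 contains the facts we need on cross-ratios and flags. In Section 3 we prove the formula for one tetrahedron and write $\gamma$ in coordinates. Section 4 treats decorated triangulations, and Section 5 computes $\cH_3(G)$. In Section 6 we give applications to representations, to unitary groups and to the Borel cocycle.

\section{Preliminaries}

\subsection{The pre-Bloch group}
The abelian group $\PC$ has generators $[z]$, $z\in\C\setminus\{0,1\}$, and relations
\begin{equation}\label{eq:five}
[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]=0\qquad(x\ne y).
\end{equation}
It is torsion free, and $[z^{-1}]=[1-z]=-[z]$ (see \cite{DS,Su}). For four points of a projective line put
\[
[x_1,x_2,x_3,x_4]=\Big[\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}\Big]
\]
if they are distinct, and $[x_1,x_2,x_3,x_4]=0$ otherwise. Thus $[\infty,0,1,z]=[z]$. This symbol is alternating, and for any five points
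\begin{equation}\label{eq:fivepts}
\sum_{i=1}^5(-1)^i[x_1,\dots,\widehat{x_i},\dots,x_5]=0.
\end{equation}
For distinct points this is \eqref{eq:five}. If two points coincide, three terms vanish and the other two cancel.

\subsection{Flags and duality}
Let $V$ be a complex vector space of dimension $n$. A flag is a chain $F=(F^0\subset\dots\subset F^n=V)$ with $\dim F^j=j$. We write $\gr^jF=F^j/F^{j-1}$. The dual flag $F^*$ in $V^*$ is given by $(F^*)^j=(F^{n-j})^\perp$. A \emph{tetrahedron of flags} is any quadruple $T=(F_1,\dots,F_4)$, and $T^*=(F_1^*,\dots,F_4^*)$.

For $J=(j_1,\dots,j_4)\in\{1,\dots,n\}^4$ let
\[
Q_J=\Big(\sum_iF_i^{j_i}\Big)\Big/\Big(\sum_iF_i^{j_i-1}\Big).
\]

\begin{definition}[{\cite{Go,BBI}}]
Set $\beta(T)=\sum_J[x_1^J,x_2^J,x_3^J,x_4^J]$. The sum is over those $J$ for which $\dim Q_J=2$ and each $F_i^{j_i}$ maps onto a line $x_i^J$ of $Q_J$.
\end{definition}

For generic flags the terms are the $\binom{n+1}3$ usual shape parameters. For $n=3$ they are $[z_{12}]$, $[z_{21}]$, $[z_{34}]$, $[z_{43}]$ in the notation of \cite{BFG,FW}.

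If two of the flags coincide, then $\beta(T)=0$. Indeed, suppose for instance that $F_1=F_2$. The images of $F_1^{j_1}$ and $F_2^{j_2}$ in $Q_J$ are equal when $j_1=j_2$, and one of them is zero when $j_1\ne j_2$.

\subsection{The cross-ratio of a subspace}
Let $L_1,\dots,L_m$ be one-dimensional spaces and $R\subset L_1\oplus\dots\oplus L_m$ a subspace. The projections $p_i:R\to L_i$ are its \emph{coordinates}, and $R^\perp\subset\bigoplus L_i^*$ is its annihilator. We call $R$ \emph{decomposable} if it is a direct sum of two subspaces supported on complementary nonempty sets of indices.

For $m=4$ put
\[
\br R=[\ker p_1,\ker p_2,\ker p_3,\ker p_4]
\]
if $\dim R=2$ and no $p_i$ is zero, and $\br R=0$ otherwise. In Pl\"ucker coordinates, $\br R=[p_{13}p_{24}/p_{14}p_{23}]$ when $\dim R=2$ and all six $p_{ij}$ are nonzero, and $\br R=0$ in every other case.

\begin{lemma}\label{lem:bracket}
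The symbol $\br R$ is alternating in the four indices, vanishes if $R$ is decomposable, and satisfies $\br{R^\perp}=\br R$.
\end{lemma}

\begin{proof}
The first claim is clear. A decomposable plane has a zero coordinate or two proportional ones. Finally, the Pl\"ucker coordinates of the annihilator of a plane are $p^\perp_{ij}=\mathrm{sgn}(ijkl)\,p_{kl}$, and they give the same ratio.
\end{proof}

Let $d_i^+R$ and $d_i^-R$ be the images in $\bigoplus_{k\ne i}L_k$ of $R$ and of $\ker p_i$ respectively. The real-valued version of the next lemma is in \cite[Section 3]{BBI}.

\begin{lemma}\label{lem:ten}
For every $R\subset L_1\oplus\dots\oplus L_5$,
\[
\sum_{i=1}^5(-1)^i\big(\br{d_i^+R}-\br{d_i^-R}\big)=0.
\]
\end{lemma}

\begin{proof}
Suppose that $p_i=0$ or $L_i\subset R$ for some $i$. Then $d_i^+R=d_i^-R$, and $d_k^\pm R$ is decomposable for $k\ne i$. So the sum vanishes.

Otherwise $\dim d_i^+R=\dim R$ and $\dim d_i^-R=\dim R-1$ for all $i$, and all terms vanish unless $\dim R$ is $2$ or $3$. If $\dim R=2$, the assertion is \eqref{eq:fivepts} for the points $\ker p_i$ of $\mathbb P(R)$. If $\dim R=3$, it is the same assertion for $R^\perp$, because $(d_i^-R)^\perp=d_i^+(R^\perp)$.
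\end{proof}

\section{Tetrahedra of flags and duality in $\mathbb{CP}^{n-1}$}

\subsection{Invariants attached to linear equations}
Let $S\subset\C^m$ be a subspace. Then $S\otimes V\subset V^m$ is the space of $m$-tuples of vectors which satisfy the equations of $S$. Given flags $F_1,\dots,F_m$ and $J\in\{1,\dots,n\}^m$, define
\[
R_J(S)=\text{image of }\ (S\otimes V)\cap\bigoplus_iF_i^{j_i}\ \text{ in }\ \bigoplus_i\gr^{j_i}F_i.
\]

\begin{definition}
For $S\subset\C^4$ and a tetrahedron of flags $T$, set
\[
\beta_S(T)=\sum_J\br{R_J(S)}\in\PC.
\]
\end{definition}

This depends only on the $\PGL(V)$-orbit of $T$, and it does not change when the coordinates of $S$ are rescaled. By Lemma \ref{lem:bracket}, it vanishes if $S$ is decomposable. Permuting the flags and the coordinates together multiplies it by the sign of the permutation.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\beta_S(T^*)=\beta_{S^\perp}(T)$.
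\item For $S=\{t_1+t_2+t_3+t_4=0\}$ we have $\beta_S(T)=\beta(T)$. For $S=\{t_1=t_2=t_3=t_4\}$ we have $\beta_S(T)=\beta(T^*)$.
\item Suppose that $V=V'\oplus V''$ and that every $F_i^j$ is the sum of its intersections with $V'$ and $V''$. Let $T'$, $T''$ be the induced tetrahedra of flags in $V'$, $V''$. Then $\beta_S(T)=\beta_S(T')+\beta_S(T'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ and $E'\subset E$ be subspaces of a finite-dimensional space. In $(E/E')^*=E'^\perp/E^\perp$, the annihilator of the image of $U\cap E$ is
\[
\big((U^\perp+E^\perp)\cap E'^\perp\big)/E^\perp,
\]
which is the image of $U^\perp\cap E'^\perp$. Take $U=S^\perp\otimes V$, $E=\bigoplus F_i^{j_i}$ and $E'=\bigoplus F_i^{j_i-1}$. We find that the annihilator of $R_J(S^\perp)$, formed with $T$, is $R_{J^*}(S)$, formed with $T^*$, where $j_i^*=n+1-j_i$. Now apply Lemma \ref{lem:bracket}.

(2) For the first $S$, the space $R_J(S)$ is the kernel of the surjection $\bigoplus\gr^{j_i}F_i\to Q_J$. Its annihilator is $Q_J^*$, and the $i$-th coordinate on $Q_J^*$ is restriction to the image of $F_i^{j_i}$. So $\br{R_J(S)^\perp}$ is the $J$-th term of $\beta(T)$. The second statement follows from (1).

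(3) Each line $\gr^{j_i}F_i$ comes from exactly one of $V'$, $V''$. If both occur for a given $J$, then $R_J(S)$ is decomposable. The remaining $J$ give the terms of $\beta_S(T')$ and of $\beta_S(T'')$, once each.
\end{proof}

\begin{lemma}\label{lem:telescope}
For every $S\subset\C^5$ and any five flags,
\[
\sum_{i=1}^5(-1)^i\big(\beta_{d_i^+S}-\beta_{d_i^-S}\big)(F_1,\dots,\widehat{F_i},\dots,F_5)=0.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ten} to $R_J(S)$ and sum over $J$. Fix $i$ and $J'=(j_k)_{k\ne i}$. For $0\le j\le n$ let $Y_j$ be the image of
\[
(S\otimes V)\cap\Big(F_i^j\oplus\bigoplus_{k\ne i}F_k^{j_k}\Big)\quad\text{in}\quad\bigoplus_{k\ne i}\gr^{j_k}F_k.
\]
Then $d_i^+R_J(S)=Y_{j_i}$ and $d_i^-R_J(S)=Y_{j_i-1}$. The sum over $j_i$ therefore telescopes to $\br{Y_n}-\br{Y_0}$. Since $F_i^n=V$ and $F_i^0=0$, we have $Y_n=R_{J'}(d_i^+S)$ and $Y_0=R_{J'}(d_i^-S)$. Summing over $J'$ and $i$ gives the result.
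\end{proof}

For $S=\{t_1+\dots+t_5=0\}$ each $d_i^+S=\C^4$ is decomposable. The lemma then says, as in \cite{Go,BBI}, that the alternating function $\beta$ is a cocycle:
\begin{equation}\label{eq:cocycle}
\sum_{i=1}^5(-1)^i\beta(F_1,\dots,\widehat{F_i},\dots,F_5)=0.
\end{equation}

\subsection{The face invariant and duality}

\begin{definition}
Let $\mu=\beta_S$ for $S=\{t_1=t_2=t_3+t_4\}$. The \emph{face invariant} of three flags is
\[
\gamma(F_1,F_2,F_3)=-\mu(F_1,F_2,F_2,F_3).
\]
We abbreviate $\gamma(F_i,F_j,F_k)$ to $\gamma_{ijk}$.
\end{definition}

\begin{proposition}\label{prop:main}
The function $\gamma$ is alternating. For every $n$ and every tetrahedron of flags $T$ in $\C^n$,
\begin{equation}\label{eq:main}
\beta(T)=\beta(T^*)+\gamma_{123}+\gamma_{243}+\gamma_{134}+\gamma_{142}.
\end{equation}
\end{proposition}

\begin{proof}
First take $S=\{t_1=t_2=t_3+t_4+t_5\}$. For $i=1,2$, the space $d_i^+S$ gives $\beta$ and $d_i^-S$ is decomposable. For $i=3,4,5$, the space $d_i^+S$ is decomposable and $d_i^-S$ gives $\mu$. Apply Lemma \ref{lem:telescope} to $(F_1,F_2,F_2,F_3,F_4)$. In the order $i=1,\dots,5$ the terms are
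\[
-\beta(F_2,F_2,F_3,F_4)+\beta(T)+\mu(T)+\gamma_{124}-\gamma_{123}=0.
\]

Next take $S=\{t_1=t_2=t_3=t_4+t_5\}$. For $i=1,2,3$, the space $d_i^+S$ gives $\mu$ and $d_i^-S$ is decomposable. For $i=4,5$, the space $d_i^+S$ is decomposable and $d_i^-S$ gives $\beta$ of the dual flags. Applying Lemma \ref{lem:telescope} to $(F_1,F_2,F_3,F_3,F_4)$, we get
\[
\gamma_{234}-\gamma_{134}-\mu(T)-\beta(T^*)+\beta(F_1^*,F_2^*,F_3^*,F_3^*)=0.
\]
The two values of $\beta$ with a repeated flag vanish. Adding the equations,
\begin{equation}\label{eq:ordered}
\beta(T)-\beta(T^*)=\gamma_{123}-\gamma_{124}+\gamma_{134}-\gamma_{234}.
\end{equation}

It remains to show that $\gamma$ is alternating. In dimension one $\mu=0$, since the first two coordinates are proportional. Any two flags have a common adapted basis. Hence, by Lemma \ref{lem:basic}(3), $\gamma$ vanishes when two of its arguments coincide. Now \eqref{eq:ordered} for $(F_1,F_2,F_1,F_3)$ gives $\gamma_{213}=-\gamma_{123}$, and for $(F_1,F_2,F_3,F_2)$ it gives $\gamma_{132}=-\gamma_{123}$.
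\end{proof}

\subsection{Coordinates for the face invariant}
Let $F_1,F_2,F_3$ be flags. For $1\le p<q\le n$ consider $V_{pq}=F_2^q/F_2^{p-1}$, of dimension $m=q-p+1$. The images of the subspaces $F_1^a\cap F_2^q$ form a flag in $V_{pq}$ once repetitions are removed, and likewise for $F_3$. We call the triple \emph{transverse} if these two induced flags are opposite for all $p<q$. This holds on a dense Zariski open set.

For a transverse triple choose a basis $e_1,\dots,e_m$ of $V_{pq}$ in which $F_1$ induces the subspaces $\mathrm{span}(e_1,\dots,e_i)$ and $F_3$ induces the subspaces $\mathrm{span}(e_k,\dots,e_m)$. Let $x=\sum x_re_r$ span the line $F_2^p/F_2^{p-1}$, and let $h$ be a linear form with kernel $F_2^{q-1}/F_2^{p-1}$. Put
\[
s_i^{pq}=\sum_{r\le i}x_r\,h(e_r),\qquad 0\le i\le m.
\]
These numbers are well defined up to a common factor. The first and the last vanish, since $h(x)=0$.

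\begin{proposition}\label{prop:coord}
For a transverse triple,
\[
\gamma(F_1,F_2,F_3)=\sum_{1\le p<q\le n}\ \sum_{i=2}^{q-p}\ [\infty,0,s^{pq}_{i-1},s^{pq}_i].
\]
The sum has $\binom n3$ terms, and a term whose four points are distinct equals $[s_i^{pq}/s_{i-1}^{pq}]$.
\end{proposition}

\begin{proof}
Write $J=(a,q,p,c)$. The space $R_J$ occurring in $\mu(F_1,F_2,F_2,F_3)$ consists of the classes of the quadruples $(v,v,v-y,y)$ with
\[
v\in F_1^a\cap F_2^q,\qquad y\in F_3^c,\qquad v-y\in F_2^p.
\]
Suppose $q\le p$. Then $y$ can be replaced by $0$ without changing the first two coordinates. If $\br{R_J}$ were nonzero, these two coordinates would determine the fourth, which would then vanish identically. This is a contradiction, so $\br{R_J}=0$.

Suppose $p<q$, so that $y\in F_2^q$. If $F_1^a\cap F_2^q\subset F_1^{a-1}$, the first coordinate is zero. If some $v\in F_1^a\cap F_2^{p-1}$ lies outside $F_1^{a-1}$, then $(v,v,v,0)$ shows that $R_J\supset\gr^aF_1$. In both cases $R_J$ is decomposable. The other values of $a$ are exactly those at which the filtration induced by $F_1$ on $V_{pq}$ jumps, and for them $\gr^aF_1$ is identified with the corresponding graded piece of $V_{pq}$. The same holds for $c$ and $F_3$.

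The remaining terms are thus indexed by $i,k\in\{1,\dots,m\}$. The space $R_J$ is the set of vectors $(v_i,h(v),\lambda,y_k)$ with
\[
v\in\mathrm{span}(e_1,\dots,e_i),\qquad y\in\mathrm{span}(e_k,\dots,e_m),\qquad v-y=\lambda x.
\]
If $i<k$, then $\lambda$ determines $v$ and $y$, so $\dim R_J\le1$. If $i>k$, the solutions $v=y=e_i$, $v=y=e_k$ and any solution with $\lambda=1$ have independent images, so $\dim R_J\ge3$. If $i=k$, then $t=v_i$ and $\lambda$ are free parameters, and the four coordinates are
\[
t,\qquad h(e_i)\,t+s_{i-1}\lambda,\qquad\lambda,\qquad t-x_i\lambda.
\]
When $h(e_i)\ne0$, the function $h(v)/\lambda$ is a projective coordinate on $\mathbb P(R_J)$. It gives
\[
\br{R_J}=[s_{i-1},0,\infty,s_i]=-[\infty,0,s_{i-1},s_i].
\]
When $h(e_i)=0$, both sides of this equation vanish. The terms $i=1$ and $i=m$ vanish because $s_0=s_m=0$. Finally, $\sum_{p<q}(q-p-1)=\binom n3$.
\end{proof}

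\subsection{Remark}
Propositions \ref{prop:main} and \ref{prop:coord} use only linear algebra, alternation and \eqref{eq:fivepts}. They therefore hold over any field $k$, with values in $\mathcal P(k)$ modulo the elements $[z]+[z^{-1}]$ and $[z]+[1-z]$.

\subsection{Examples}

\begin{example}[The projective plane]
Let $n=3$ and $F_i=(\C u_i\subset\ker f_i)$. A triple which is very generic in the sense of \cite{FW} is transverse, and only $(p,q,i)=(1,3,2)$ contributes. Take $e_1=u_1$, $e_2\in\ker f_1\cap\ker f_3$, $e_3=u_3$, $x=u_2$ and $h=f_2$. Then
\[
s_1=\frac{f_3(u_2)}{f_3(u_1)}f_2(u_1),\qquad s_2=-\frac{f_1(u_2)}{f_1(u_3)}f_2(u_3).
\]
Hence $\gamma_{123}=[-z_{123}]$, where
\[
z_{123}=\frac{f_1(u_2)f_2(u_3)f_3(u_1)}{f_1(u_3)f_2(u_1)f_3(u_2)}
\]
is the triple ratio. So \eqref{eq:main} contains \cite[Proposition 3.6]{FW}.
\end{example}

\begin{example}[Hyperbolic tetrahedra]\label{ex:veronese}
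We recall a known computation (see \cite{GTZ,BBI}). Let $V$ be the space of binary forms of degree $n-1$. For $x\in\mathbb{CP}^1$ let $F(x)^j$ consist of the forms vanishing to order at least $n-j$ at $x$. Let $T=(F(x_1),\dots,F(x_4))$ with the $x_i$ distinct. The $\SL(2,\C)$-module $V$ is self-dual, and $x\mapsto F(x)$ is the only equivariant map to its flags. Hence $T^*$ is equivalent to $T$.

We compute $\beta(T^*)$ by Lemma \ref{lem:basic}(2). An element of $\bigcap F(x_i)^{j_i}$ is a fixed form times an arbitrary form of degree $k=n-1-\sum(n-j_i)$. Up to nonzero factors, its four coordinates are the values of the latter form at the $x_i$. Thus $\dim R_J=2$ exactly when $k=1$, which happens for $\binom{n+1}3$ indices $J$. We obtain
\[
\beta(T)=\beta(T^*)=\binom{n+1}3[x_1,x_2,x_3,x_4].
\]
\end{example}

\section{Decorated triangulations and duality}

Let $K$ be a finite union of oriented $3$-simplices in which some faces are glued in pairs by orientation-reversing simplicial maps. Number the vertices of each simplex according to its orientation. As in \cite{FW}, orient its faces as $(123)$, $(243)$, $(134)$, $(142)$.

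\begin{definition}
A \emph{decoration} $z$ of $K$ assigns a tetrahedron of flags $T_\nu$ in $\C^n$ to each simplex, so that the triples on two paired faces, matched by the gluing, lie in one $\PGL(n,\C)$-orbit. The tetrahedra $T_\nu^*$ form the dual decoration $z^*$. We put
\[
\beta(K,z)=\sum_\nu\beta(T_\nu),\qquad \gamma(\partial K,z)=\sum_f\gamma(f),
\]
where $f$ runs over the unpaired oriented faces.
\end{definition}

The very generic parabolic decorations of \cite{FW} are a special case.

\begin{theorem}\label{thm:main}
For every $n$ and every decoration $z$ of $K$ by flags in $\C^n$,
\[
\beta(K,z)-\beta(K,z^*)=\gamma(\partial K,z)\quad\text{in }\PC.
\]
In particular, if all faces are paired, as for a closed or cusped manifold, then $\beta(K,z)=\beta(K,z^*)$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:main} over the simplices. Two paired faces carry equivalent triples with opposite orientations. Their contributions cancel because $\gamma$ is invariant and alternating.
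\end{proof}

\section{The homology of configurations of flags}

We now show that $\beta$ is the universal invariant of its kind. The argument applies to all simple groups.

\subsection{Definitions}
For a set $X$, let $C_q(X)$ be the free abelian group on $X^{q+1}$ modulo the tuples with two equal consecutive entries. The boundary is the usual alternating sum. Any two maps $f,f':X\to Y$ induce homotopic chain maps, through
\begin{equation}\label{eq:prism}
(x_0,\dots,x_q)\longmapsto\sum_i(-1)^i(fx_0,\dots,fx_i,f'x_i,\dots,f'x_q).
\end{equation}
This homotopy is equivariant when $f$ and $f'$ are.

Let $G$ be a connected complex reductive group, $B$ a Borel subgroup, and $\Fl_G=G/B$, which we also view as the set of Borel subgroups. Define
\[
\cH_q(G)=H_q\big(C_*(\Fl_G)_G\big),
\]
where the subscript denotes coinvariants. This is the homology of the simplicial set $G\backslash\Fl_G^{\bullet+1}$, and it depends only on the adjoint group of $G$. By \eqref{eq:cocycle}, $\beta$ defines a homomorphism $\cH_3(\SL(n,\C))\to\PC$.

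A homomorphism of algebraic groups $\varphi:G\to G'$ sends $B$ into a Borel subgroup, so there is a $\varphi$-equivariant map $\Fl_G\to\Fl_{G'}$. By \eqref{eq:prism}, the induced map $\varphi_*:\cH_*(G)\to\cH_*(G')$ does not depend on its choice. It is functorial, and conjugate homomorphisms induce the same map.

If $G$ and $G'$ are simple (we allow a finite centre), normalize the invariant forms on their Lie algebras so that the coroot of a long root has square $2$. The \emph{Dynkin index} $\ind(\varphi)$ is the factor by which $d\varphi$ multiplies these forms. It is a nonnegative integer, multiplicative under composition, positive if $\varphi$ is nontrivial, and equal to $1$ for automorphisms. For a representation of $\SL(2,\C)$ with irreducible summands of dimensions $m_i$, it is $\sum_i\binom{m_i+1}3$.

\subsection{Rank one}
We include a proof of the classical case (compare \cite{DS,NY}).

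\begin{lemma}\label{lem:rankone}
For $G=\SL(2,\C)$ we have $\cH_1(G)=\cH_2(G)=0$, and $\beta:\cH_3(G)\to\PC$ is an isomorphism.
\end{lemma}

\begin{proof}
The orbit of a tuple with at most three distinct entries is determined by its pattern, which we write as a word. We have $\partial(abc)=ab$, $\partial(aba)=2\,ab$ and
\[
\partial(abac)=2\,abc-aba=-\partial(abcb).
\]
So $\cH_1=\cH_2=0$. The $3$-cycles are generated by $abab$, $abca$, $abac+abcb$ and the quadruples of distinct points. For distinct points $a,b,c,d$,
\begin{gather*}
\partial(ababc)=abab,\qquad\partial(abaca)=abac+abcb+abca,\\
\partial(a,b,c,d,a)=(a,b,c,d)+(b,c,d,a)-abca.
\end{gather*}
Hence the quadruples of distinct points generate $\cH_3$. The assignment $[z]\mapsto(0,\infty,1,z)$ sends the relation \eqref{eq:five} to $\partial(0,\infty,1,x,y)$, so it defines a surjection $\PC\to\cH_3$. Its composite with $\beta$ is $-1$. Both maps are therefore bijective.
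\end{proof}

From now on we identify $\cH_3(\SL(2,\C))$ with $\PC$ by $\beta$. The simplicial set of a product of groups is the product of their simplicial sets. By the lemma and the K\"unneth formula, $\cH_3(\SL(2,\C)^2)=\PC\oplus\PC$. Consequently, if $\varphi,\psi:\SL(2,\C)\to G$ have commuting images, their pointwise product satisfies
\begin{equation}\label{eq:product}
(\varphi\cdot\psi)_*=\varphi_*+\psi_*\quad\text{on }\cH_3.
\end{equation}

\subsection{The Steinberg module}
Let $G$ have semisimple rank $r\ge1$. Fix a maximal torus $H\subset B$. Let $W$ be the Weyl group, with length function $\ell$, longest element $w_0$ and an ordered set $\Sigma$ of simple reflections. For $I\subset\Sigma$ let $P_I\supset B$ be the standard parabolic subgroup and $L_I\supset H$ its Levi factor. Define a complex $N$ by
\[
N^j=\bigoplus_{|I|=j}\Z[G/P_I],\qquad d(gP_I)=\sum_{s\notin I}(-1)^{\#\{t\in I\,:\,t<s\}}gP_{I\cup\{s\}}.
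\]
The Steinberg module is $\St=\ker(N^0\to N^1)$. There is a $G$-map
\[
\pi:\Z[G/H]\to\St,\qquad \pi(gH)=\sum_{w\in W}(-1)^{\ell(w)}gwB.
\]
The next lemma is the Solomon--Tits theorem \cite{So}, in the equivariant form that we need.

\begin{lemma}\label{lem:ST}
The complex $0\to\St\to N^0\to\dots\to N^r\to0$ is contractible as a complex of $B$-modules, and $\pi$ maps $\Z[B/H]$ isomorphically onto $\St$.
\end{lemma}

\begin{proof}
Give $c\in BwB/B$ the length $\ell(w)$, and put $A(w)=\{s\in\Sigma:\ell(ws)>\ell(w)\}$. By the Bruhat decomposition, each fibre of $G/B\to G/P_I$ has a unique element of minimal length, and $c$ is such an element exactly when $I\subset A(w)$. So $N$ has a basis, permuted by $B$, indexed by the pairs $(c,I)$ with $I\subset A(w)$.

Modulo pairs of smaller length, $d$ acts on the pairs with a given $c$ as exterior multiplication by $\sum_{s\in A(w)}s$ on $\bigwedge\Z^{A(w)}$. Let $N'$ be the subcomplex spanned by the pairs with $w\ne w_0$. For each such $w$ choose $s_w\in A(w)$. Interior product with the basis vector dual to $s_w$ defines a $B$-map $\kappa$ of degree $-1$ on $N'$, and $d\kappa+\kappa d-1$ strictly lowers length. Thus $d\kappa+\kappa d$ is a null-homotopic automorphism of $N'$, so $N'$ is $B$-contractible.

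The basis elements outside $N'$ are the $bw_0B$, in bijection with $bH\in B/H$, and $\pi(bH)\equiv\pm bw_0B$ modulo $N'$. Hence $\pi$ is injective on $\Z[B/H]$, and $N=N'\oplus\pi(\Z[B/H])$ as complexes of $B$-modules. Both assertions follow.
\end{proof}

Let $\sigma:\St\to\Z[B/H]$ be the inverse isomorphism, and let $\cR=\ker\pi$.

\begin{lemma}\label{lem:relations}
The augmentation $\Z[G/H]\to\Z$ induces an isomorphism $\cR_G\to\Z$.
\end{lemma}

\begin{proof}
We first find generators of $\cR$, by an argument going back to Steinberg \cite{St}. For $s\in\Sigma$, the map $lH\mapsto(lB,lsB)$ identifies $L_s/H\subset G/H$ with the set of ordered pairs of distinct points of the projective line $P_s/B$. For $l\in L_s$ put
\[
\theta(lB)=\sum_{w:\ \ell(sw)>\ell(w)}(-1)^{\ell(w)}lwB.
\]
This is well defined, since $L_s\cap B$ fixes each $wB$ in the sum. We have $\pi(x,y)=\theta(x)-\theta(y)$. Thus, for distinct $x,y,z\in P_s/B$, the elements
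\[
a_s=(x,y)+(y,x),\qquad b_s=(x,y)+(y,z)-(x,z)
\]
lie in $\cR$. Another choice of $x,y,z$ translates them by an element of $L_s$.

Let $\cR'$ be the $G$-module generated by all $a_s$ and $b_s$, and let $E=\Z[B/H]+\cR'$. A pair whose first entry is the base point $B$ lies in $B/H$. Using $a_s$ and $b_s$, we see that $E$ contains all of $L_s/H$. As $E$ is $B$-stable and $P_s=BL_s$, it contains $P_s/H$. So $E$ is stable under every $P_s$, hence under $G$, and $E=\Z[G/H]$. Since $\pi$ is injective on $\Z[B/H]$, we get $\cR=\cR'$. Therefore the classes of the $a_s$ and $b_s$ generate $\cR_G$.

Now take a split model of $(G,B,H)$ over $\Q$ and choose $x,y,z$ rational. Then $a_s$ and $b_s$ are combinations of cosets $lH$ with $l\in G(\Q)$. The group $\mathrm{Aut}(\C)$ acts on $\Z[G/H]$, $\St$ and $\cR_G$, and commutes with $\pi$ and $\sigma$. Its action on $\cR_G$ is trivial, because it fixes the generators. Hence the homomorphism
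\[
f:\Z[G/H]\to\cR_G,\qquad f(u)=\text{class of }u-\sigma\pi(u),
\]
is $\mathrm{Aut}(\C)$-invariant. On $\cR$ it is the natural projection.

Call $g\in G$ generic if it lies on no proper closed subvariety defined over $\Q$. Generic points correspond to embeddings of the function field $\Q(G)$ into $\C$. So they exist and form one $\mathrm{Aut}(\C)$-orbit, and $f(gH)$ takes a single value $e$ on them. If $g$ is generic, so is $gl$ for $l\in G(\Q)$. It follows that
\[
f(a_s)=f(ga_s)=2e,\qquad f(b_s)=f(gb_s)=e.
\]
Thus $\cR_G$ is generated by $e$, which has augmentation $1$.
\end{proof}

\subsection{Reduction to rank one}
For a root $\alpha$, let $\varphi_\alpha:\SL(2,\C)\to G$ be a corresponding root homomorphism.

\begin{proposition}\label{prop:generate}
For every connected complex reductive group $G$ we have $\cH_1(G)=\cH_2(G)=0$, and $\cH_3(G)$ is generated by the images of the maps $(\varphi_\alpha)_*$ with $\alpha$ simple.
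\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial, and $r=1$ is Lemma \ref{lem:rankone}. Let $r\ge2$.

For a $G$-module $E$ put $\cH_q(G;E)=H_q\big((C_*(\Fl_G)\otimes E)_G\big)$, so that $\cH_0(G;E)=E_G$. Each $C_q(\Fl_G)$ is a direct sum of modules $\Z[G/\Gamma]$ with $\Gamma\subset B$, and $(\Z[G/\Gamma]\otimes E)_G=E_\Gamma$. Hence the functor $(C_q(\Fl_G)\otimes-)_G$ preserves exact sequences which split over $B$. Moreover, for any subgroup $\Gamma$,
\[
\cH_*(G;\Z[G/\Gamma])=H_*\big(C_*(\Fl_G)_\Gamma\big).
\]

The torus $H$ fixes a flag. By \eqref{eq:prism}, $\cH_q(G;\Z[G/H])=0$ for $q>0$. The sequence $0\to\cR\to\Z[G/H]\to\St\to0$ is split over $B$ by $\sigma$, so it gives an exact sequence
\[
0\to\cH_1(G;\St)\to\cR_G\to\Z\to\cH_0(G;\St)\to0.
\]
By Lemma \ref{lem:relations}, $\cH_0(G;\St)=\cH_1(G;\St)=0$.

Let $P=P_I$, with unipotent radical $U_P$. The inclusion $P/B\to\Fl_G$ is $P$-equivariant, and so is the map $B'\mapsto(B'\cap P)U_P$ in the opposite direction (see \cite[14.22]{Bo}). By \eqref{eq:prism} they are inverse to each other on homology, so $\cH_*(G;\Z[G/P_I])=\cH_*(L_I)$.

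By Lemma \ref{lem:ST}, the double complex $(C_q(\Fl_G)\otimes N^{r-p})_G$ now gives a spectral sequence
\[
E^1_{p,q}=\bigoplus_{|I|=r-p}\cH_q(L_I)\ \Longrightarrow\ \cH_{p+q-r}(G;\St).
\]
The abutment vanishes for $p+q\le3$, since $r\ge2$. The row $q=0$ is $\bigwedge\Z^\Sigma$ with exterior multiplication by $\sum s$, which is exact. By induction, the rows $q=1,2$ vanish for $p\ge1$. So for $q\le3$ no nonzero differential $d^k$ with $k\ge2$ arrives at the position $(0,q)$, and $E^2_{0,q}=E^\infty_{0,q}=0$. This says that the map
\[
\bigoplus_{|I|=r-1}\cH_q(L_I)\to\cH_q(G)
\]
induced by the inclusions is onto for $q\le3$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{The universal invariant}

\begin{theorem}\label{thm:universal}
For every complex simple group $G$ we have $\cH_1(G)=\cH_2(G)=0$, and there is an isomorphism $\beta_G:\cH_3(G)\to\PC$ with the following properties.
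\begin{enumerate}
\item For $G=\SL(n,\C)$ or $\PGL(n,\C)$, it is induced by $\beta$.
\item For every homomorphism $\varphi:G\to G'$ of simple algebraic groups,
\[
\beta_{G'}\circ\varphi_*=\ind(\varphi)\,\beta_G.
\]
\end{enumerate}
In particular, duality and all other algebraic automorphisms of $G$ act trivially on $\cH_3(G)$.
\end{theorem}

\begin{proof}
Root homomorphisms for roots of equal length are conjugate. So all long roots give the same map $\iota:\PC\to\cH_3(G)$. (If there is one root length, all roots count as long.) We show that $\iota$ is bijective.

For surjectivity, by Proposition \ref{prop:generate} it suffices to find, when there are two root lengths, one short root $\delta$ with $\mathrm{im}(\varphi_\delta)_*\subset\mathrm{im}\,\iota$. We use Mal'cev's theorem that two homomorphisms $\SL(2,\C)\to G$ which agree on the diagonal torus are conjugate \cite[Section 3.4]{CM}.

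In types $B$, $C$ and $F_4$, choose a subsystem of type $C_2$, with long roots $\alpha=2\epsilon_1$, $\alpha'=2\epsilon_2$ and short root $\delta=\epsilon_1+\epsilon_2$. The images of $\varphi_\alpha$ and $\varphi_{\alpha'}$ commute, and $\delta^\vee=\alpha^\vee+\alpha'^\vee$. Hence $\varphi_\delta$ is conjugate to $\varphi_\alpha\cdot\varphi_{\alpha'}$, and $(\varphi_\delta)_*=2\iota$ by \eqref{eq:product}.

In type $G_2$, take a long root $\alpha$ and a short root $\delta$ orthogonal to it. The images of $\varphi_\alpha$ and $\varphi_\delta$ commute, and $\alpha^\vee+\delta^\vee=2\alpha'^\vee$ for a long root $\alpha'$. This is also the cocharacter of an irreducible representation $\psi$ of $\SL(2,\C)$ in the subgroup $\SL(3,\C)$ generated by the long root subgroups. So $\iota+(\varphi_\delta)_*=\psi_*$. By Proposition \ref{prop:generate} for $\SL(3,\C)$, the image of $\psi_*$ lies in that of $\iota$. Thus $\iota$ is onto in all cases.

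Let $\lambda:G\to\SL(m,\C)$ be a representation and $\alpha$ a long root. Decompose $\lambda\circ\varphi_\alpha$ into irreducible summands, and concatenate the flags of Example \ref{ex:veronese} in these summands. This gives an equivariant map from $\mathbb{CP}^1$ to the flags of $\C^m$. By that example and Lemma \ref{lem:basic}(3),
\begin{equation}\label{eq:index}
\beta\circ\lambda_*\circ\iota=\ind(\lambda\circ\varphi_\alpha)\cdot\mathrm{id}=\ind(\lambda)\cdot\mathrm{id}.
\end{equation}
Take $\lambda$ nontrivial. Since $\PC$ is torsion free, $\iota$ is injective.

Set $\beta_G=\iota^{-1}$. Then \eqref{eq:index} reads $\beta\circ\lambda_*=\ind(\lambda)\beta_G$, and the standard representation of $\SL(n,\C)$ gives (1). For (2), let $\lambda$ be a nontrivial representation of $G'$. Then
\[
\ind(\lambda)\,\beta_{G'}\circ\varphi_*=\beta\circ(\lambda\circ\varphi)_*=\ind(\lambda)\,\ind(\varphi)\,\beta_G,
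\]
and we may cancel $\ind(\lambda)$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $G$ be simple and $A$ an abelian group. Let $c:\Fl_G^4\to A$ be any $G$-invariant function satisfying the cocycle relation \eqref{eq:cocycle}.
\begin{enumerate}
\item For every algebraic automorphism $\varphi$ of $G$, the difference $c-c\circ\varphi$ is the coboundary of an invariant function of three flags. That function is unique up to the coboundary of an invariant function of two flags.
\item If $G=\PGL(n,\C)$, then $c$ is cohomologous to $\chi\circ\beta$ for a unique homomorphism $\chi:\PC\to A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:universal} and the universal coefficient theorem, the complex of invariant $A$-valued functions on $\Fl_G^{\bullet+1}$ has $H^2=0$ and $H^3=\mathrm{Hom}(\cH_3(G),A)$. Both statements follow.
\end{proof}

\subsection{Remark}
The face invariant is essentially forced. Let $\gamma'$ be another invariant alternating function satisfying \eqref{eq:main}. By Corollary \ref{cor:all}, $\gamma-\gamma'$ is the coboundary of an invariant function of two flags. Opposite pairs of flags form one orbit, so $\gamma-\gamma'$ is constant on pairwise opposite triples. It is alternating and $\PC$ is torsion free, so $\gamma'=\gamma$ on all such triples. Outside type $A$, the corollary gives the existence of a boundary term, but we do not give a closed formula for it.

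\section{Applications}

\subsection{Representations of $3$-manifold groups}
Let $M$ be a compact connected oriented $3$-manifold and $G$ a complex simple group. Let $\rho:\pi_1(M)\to G$ be a representation such that the group of each boundary component fixes a flag. For $G=\SL(n,\C)$ and torus boundary this condition always holds.

Choose a $\rho$-equivariant map of sets $\xi:\widetilde M\to\Fl_G$ which is constant on each component of $\partial\widetilde M$. Evaluating $\xi$ at the vertices of a lifted singular simplex gives a chain map from the singular chains of $M$ to $C_*(\Fl_G)_G$. This map kills the simplices of positive dimension in $\partial M$, and so does the homotopy \eqref{eq:prism} between two choices of $\xi$. Hence $[M,\partial M]$ determines a class in $\cH_3(G)$ which depends only on the conjugacy class of $\rho$. We denote its image under $\beta_G$ by $\beta(\rho)$.

For $G=\PGL(n,\C)$ we have $\beta(\rho)=\beta(K,z)$ for any decorated ideal triangulation of $M$ with holonomy $\rho$ and all faces paired (compare \cite[Section 2]{BBI}). To see this, write $M$ as a union of truncated simplices and subdivide them. Send each point of $\widetilde M$, equivariantly, to a vertex of the smallest lifted simplex of $K$ containing it, and each boundary component to the vertex it surrounds. Let $\xi$ be given by the flags at these vertices. On each truncated simplex the resulting simplicial map has degree one. Since $\beta$ is alternating and vanishes on repeated flags, that simplex contributes $\beta(T_\nu)$.

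\begin{theorem}\label{thm:rep}
For $\rho$ as above and every homomorphism $\varphi:G\to G'$ of simple algebraic groups,
\[
\beta(\varphi\circ\rho)=\ind(\varphi)\,\beta(\rho).
\]
In particular $\beta(\Theta\circ\rho)=\beta(\rho)$ for $G=\PGL(n,\C)$. For $G=\SL(n,\C)$ and $0<k<n$ we have $\beta(\bigwedge^k\rho)=\binom{n-2}{k-1}\beta(\rho)$, of which duality is the case $k=n-1$.
\end{theorem}

\begin{proof}
Compose $\xi$ with a $\varphi$-equivariant map $\Fl_G\to\Fl_{G'}$ and apply Theorem \ref{thm:universal}. Under a root $\SL(2,\C)$, the space $\bigwedge^k\C^n$ is a sum of trivial summands and $\binom{n-2}{k-1}$ standard ones, which gives its index.
\end{proof}

\subsection{Unitary groups}
The next statement is the analogue, in every rank and signature, of the result on spherical CR decorations in \cite[Theorem 5.2]{FW}.

\begin{corollary}
If $\rho$ as above takes values in $\mathrm{PU}(p,q)\subset\PGL(p+q,\C)$, then $\beta(\rho)$ is fixed by complex conjugation.
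\end{corollary}

\begin{proof}
The representation $\bar\rho$ is conjugate to $\Theta\circ\rho$ by the real diagonal matrix of the Hermitian form. By Theorem \ref{thm:rep}, $\overline{\beta(\rho)}=\beta(\bar\rho)=\beta(\rho)$.
\end{proof}

\subsection{The Borel cocycle}
Let $D:\PC\to\mathbb R$ be the Bloch--Wigner dilogarithm. Up to the sign convention, $D\circ\beta$ is the cocycle of \cite{BBI} which represents the bounded Borel class of $\PGL(n,\C)$. By \eqref{eq:ordered}, the dual cocycle minus $D\circ\beta$ equals the coboundary of $D\circ\gamma$ at every quadruple of flags. This cochain is bounded, because $\gamma$ is by definition a sum of at most $n^4$ symbols.

\end{document}
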